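\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{protocol}{Protocol}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ba}{\mathbf{a}}\newcommand{\bc}{\mathbf{c}}\newcommand{\be}{\mathbf{e}}
\newcommand{\bm}{\mathbf{m}}\newcommand{\bs}{\mathbf{s}}\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}\newcommand{\bw}{\mathbf{w}}\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}\newcommand{\bR}{\mathbf{R}}\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}\newcommand{\bX}{\mathbf{X}}\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cG}{\mathcal{G}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cO}{\mathcal{O}}

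\title{Oblivious transfer from unstructured noise,\\ up to the entanglement-breaking threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two-party cryptography based on limited quantum storage must tolerate noise that affects only the honest parties. The known BB84 protocols for oblivious transfer stop at an error rate of about $11\%$. We determine the exact limit when the storage bound applies to both parties. A qubit channel yields oblivious transfer if and only if it is not entanglement breaking, and the error thresholds for BB84 and six-state signals are $1/4$ and $1/3$. Even some channels of zero two-way quantum capacity suffice. The honest parties only prepare and measure, and security holds against arbitrary attacks that store up to a constant fraction of the transmitted qubits. These results follow from a sharp threshold for oblivious transfer from unstructured noisy channels, in which the adversary's classical information is restricted only by a min-entropy bound.
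\end{abstract}

\section{Introduction}
\subsection{Oblivious Transfer}
In randomized oblivious transfer (OT), Alice obtains two bits $K_0,K_1$, and Bob obtains an index $C$ together with $K_C$. Alice must not learn $C$, and Bob must not learn $K_{1-C}$. This primitive implies commitment and, in fact, all of secure two-party computation~\cite{Kil88}. Noiseless communication cannot realize it, even if the communication is quantum~\cite{Lo97}. It becomes possible if the parties share a noisy channel~\cite{CK88}, or if the adversary's quantum storage is bounded or noisy~\cite{DFSS08,KWW12}.

\subsection{Noisy Channels and Noisy Storage}
In the storage models, channel noise works against the honest parties, because a cheater is assumed to be able to remove it. Existing BB84 protocols correct an error rate $e$ by disclosing $h(e)$ bits per raw bit, where $h$ is the binary entropy. A cheater's uncertainty is only half a bit per raw bit. These protocols therefore need $e\lesssim 11\%$, even against a cheater with no storage at all~\cite{DFSS08,STW09,Sch10,LPAK23}. The evident obstruction, an intercept-and-resend channel, appears only at $25\%$.

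For key distribution against individual attacks, the corresponding gap was closed by Gisin and Wolf~\cite{GW99} and by Ac\'in, Masanes and Gisin~\cite{AMG03}, using advantage distillation~\cite{Mau93}. That method relies on two cooperating parties who post-select their data. In two-party cryptography, one of the parties performing the post-selection is the adversary.

A parallel question arises for classical channels whose noise a cheater can reduce. For memoryless unfair channels, OT was constructed in part of the parameter range in~\cite{DKS99,DFMS04,Wul09}. Haitner, Mazor, Shaltiel and Silbak~\cite{HMSS19} obtained semi-honest OT from independent samples whose agreement exceeds a large multiple of their squared log-ratio leakage. Correlation extractors~\cite{IKOS09,GIMS15} allow arbitrary joint leakage, and for noisy correlations they tolerate a sufficiently small constant fraction of it.

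Wu, Hayashi and Tomamichel~\cite{WHT25} proposed the unstructured noisy channel (UsNC) as a common framework for noisy channels and noisy storage. A cheater may replace the entire $n$-bit channel, subject only to a min-entropy bound. They constructed string commitment in this model, but did not treat OT.

\subsection{Contributions}
First, we construct OT from unstructured noise (Theorem~\ref{thm:main}). Let the honest error rate be $p$, and let the two min-entropy rates be $h(\gamma_A)$ and $h(\gamma_B)$. Our protocol is secure against malicious parties whenever
\begin{equation}\label{eq:thr}
1-2p>(1-2\gamma_A)(1-2\gamma_B).
\end{equation}
In addition to the classical information constrained by the entropy bound, a cheater may hold a linear number of arbitrary qubits. If the inequality is reversed, OT is impossible (Theorem~\ref{thm:asym}).

Second, we show that weak measurements realize this model from limited quantum storage with no loss in the noise threshold (Theorem~\ref{thm:nqs}). This identifies all qubit channels that yield OT and gives the exact BB84 and six-state thresholds (Theorem~\ref{thm:eb}). Our storage bound applies to whichever party cheats, whereas the BB84 protocols cited above need it only for the receiver.

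The proof rests on three new ingredients. A cheater's knowledge is summarized by one classical vector, its \emph{centre}, which a small quantum memory cannot move (Lemma~\ref{lem:centre}). The centre survives sampling, even when the sample is much shorter than the quantum memory (Lemma~\ref{lem:sample}). Finally, post-selection is analysed without any independence assumption, by comparing the honest string with a replica (Lemma~\ref{lem:lin}).

The other components are adapted from earlier work. These are commitment by hashing~\cite{DKS99,CDN20}, coin flipping from commitment~\cite{Blu83}, proofs on XOR-shared commitments~\cite{CvdGT95}, and the use of commitments to enforce honest behaviour on an unfair channel~\cite{DFMS04}. Amplification by post-selection comes from~\cite{Mau93,HMSS19}, and the final extraction step from~\cite{GIMS15}.

\section{Preliminaries}
\subsection{Basic notations}
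We identify a bit $x$ with the sign $(-1)^x$. The symbol $\oplus$ and binary matrices refer to $\mathbb F_2$. Inner products are real and normalized: for vectors of length $n$,
\[
\ip{\bu}{\bw}=\frac1n\sum_i u_iw_i,\qquad \|\bu\|^2=\ip{\bu}{\bu}.
\]
Bit strings are thus unit vectors, and strings at Hamming distance $pn$ have inner product $1-2p$. Logarithms are binary. For a list $J=(J_1,\dots,J_M)$ of index tuples, $\bu_J$ is the vector whose $i$th entry is the product of the entries of $\bu$ indexed by $J_i$. If the tuples are uniform in $[n]^k$, then $\ip{\bu_J}{\bw_J}$ is an average of $M$ independent terms of mean $\ip{\bu}{\bw}^k$.

\subsection{Entropic quantities}
For classical $X,V$, we write $H^\varepsilon_{\min}(X|V)\ge l$ if there is an event $\cG$, decided by a coin whose bias depends on $(X,V)$, such that
\[
\Pr[\cG]\ge1-\varepsilon,\qquad \sum_v\max_x\Pr[X=x,V=v,\cG]\le2^{-l}.
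\]
The definition in~\cite{WHT25} implies this one: take the pointwise minimum of the distribution and its smoothed version.

\begin{lemma}\label{lem:cap}
For a unit vector $\bw$ and $0\le\chi\le1$, the number of $\bx\in\{0,1\}^n$ with $\ip{\bw}{\bx}\ge\chi$ is at most $2^{nh((1-\chi)/2)}\le2^{n(1-\chi^2/2)}$.
\end{lemma}
\begin{proof}
The uniform distribution on this set has a mean $\bu$ with $\|\bu\|\ge\chi$, and its entropy is at most $\sum_ih((1-u_i)/2)$. The function
\begin{equation}\label{eq:series}
h\Big(\frac{1-u}2\Big)=1-\frac1{\ln2}\sum_{j\ge1}\frac{u^{2j}}{2j(2j-1)}
\end{equation}
is concave and decreasing in $u^2$, so Jensen's inequality gives the claim.
\end{proof}

\subsection{Replicas}
Let $\sum_x|x\rangle\langle x|\otimes\rho_x$ be a possibly subnormalized state of a classical $X$ and a register $B$, and let $\rho=\sum_x\rho_x$. The \emph{replica} $X'$ is the outcome of the pretty good measurement on $B$. Its joint law with $X$ is
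\[
\pi(x,x')=\tr\big(\rho_x\,\rho^{-1/2}\rho_{x'}\rho^{-1/2}\big),
\]
which is symmetric. The next lemma is the usual argument behind the leftover hash lemma~\cite{Ren05}.

\begin{lemma}\label{lem:rep}
\begin{enumerate}
\item[(a)] For real functions $\phi_o$, $o\in\cO$,
\[
\sum_o\Big\|\sum_x\phi_o(x)\rho_x\Big\|_1\le\Big(|\cO|\,\tr\rho\sum_{x,x'}\pi(x,x')\sum_o\phi_o(x)\phi_o(x')\Big)^{1/2}.
\]
\item[(b)] If $\phi$ takes values in a Euclidean space, and a measurement of $B$ has its outcome $W$ in the unit ball of that space, then $\E\ip{W}{\phi(X)}\le(\E_\pi\ip{\phi(X)}{\phi(X')})^{1/2}$.
\item[(c)] If $f$ is an independent $2$-universal hash function with range $\cO$, then $f(X)$ is within trace distance $\frac12(|\cO|\,\pi(X=X'))^{1/2}$ of being uniform and independent of $(f,B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F_i=\sum_x\phi_i(x)\rho_x$ and let $O_i$ be Hermitian. Apply Cauchy--Schwarz to $\rho^{1/4}O_i\rho^{1/4}$ and $\rho^{-1/4}F_i\rho^{-1/4}$, and use $\tr(O\rho^{1/2}O\rho^{1/2})\le\tr(\rho O^2)$. This gives
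\[
\sum_i\tr(O_iF_i)\le\Big(\sum_i\tr(\rho O_i^2)\Big)^{1/2}\Big(\sum_{x,x'}\pi(x,x')\sum_i\phi_i(x)\phi_i(x')\Big)^{1/2}.
\]
For (a), let $O_i$ be the sign of $F_i$. For (b), with measurement $\{M_w\}$ and orthonormal coordinates, let $O_i=\sum_ww_iM_w$. Then $\sum_iO_i^2\le\sum_{i,w}w_i^2M_w\le I$. For (c), use (a) with $\phi_o(x)=\mathbf 1[f(x)=o]-1/|\cO|$ and average over $f$.
\end{proof}

\section{Oblivious Transfer from Unstructured Noisy Channel Model}
\subsection{Task Definition}
Noiseless classical communication is free throughout.

\begin{definition}[UsNC with storage]\label{def:usnc}
Let $\theta=(p,\varepsilon,l_A,l_B,q)$. A call to an $(n,\theta)$-UsNC behaves as follows.
\begin{enumerate}
\item[(C1)] If both parties are honest, Alice and Bob obtain $\bX,\bY\in\{0,1\}^n$, independent of all earlier data. Except with probability $\varepsilon$, they differ in at most $pn$ positions.
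\item[(C2)] If Alice is dishonest, the call is an operation of her choice on her register. It gives $\bY$ to Bob and replaces her register by $VQ$, where $V$ is classical and $Q$ has at most $q$ qubits. For every input state, $H^\varepsilon_{\min}(\bY|V)\ge l_A$.
\item[(C3)] If Bob is dishonest, the same holds with the roles exchanged and with $H^\varepsilon_{\min}(\bX|V)\ge l_B$.
\end{enumerate}
Between calls, a dishonest party is unrestricted.
\end{definition}

\begin{remark}
The model of~\cite{WHT25} gives Bob an arbitrary quantum system subject to an entropy bound, and gives Alice none. We allow each of them $q$ qubits, on which no entropy bound is imposed. This covers an Alice who stays entangled with the signals she sends. When Bob's system is classical and the channel input is uniform, the model of~\cite{WHT25} is a special case of ours.
\end{remark}

In an OT protocol, Alice either rejects or outputs $(K_0,K_1)$, and Bob either rejects or outputs $(C,K)$. We use the requirements of~\cite{DFRSS07}, adapted to a random index and to rejection.
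\begin{enumerate}
\item \emph{Completeness.} $\delta_c$ is the probability, with both parties honest, that one of them rejects or $K\ne K_C$.
\item \emph{Security for Alice.} Let $\rho_{K_0K_1B}$ be the subnormalized final state on the event that Alice accepts, where $B$ is dishonest Bob's register. For every strategy, it must have an extension by classical bits $C,K$ such that
\[
\tfrac12\|\rho_{K_0K_1CKB}-\sigma_{K_0K_1CKB}\|_1\le\delta_A .
\]
Here $\sigma$ is obtained from $\rho_{CKB}$ by setting $K_C=K$ and choosing $K_{1-C}$ uniformly.
\item \emph{Security for Bob.} $\delta_B$ is defined in the same way for dishonest Alice. The extension is by $K_0,K_1$, and in $\sigma$ the index $C$ is chosen uniformly and $K=K_C$.
\end{enumerate}

\subsection{Protocol}
Fix $p,\gamma_A,\gamma_B\in(0,\frac12)$ satisfying~\eqref{eq:thr}. All constants, including those in $O(\cdot)$ and $\Omega(\cdot)$, depend only on these three numbers. Put
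\[
\alpha=1-2p,\qquad\beta_A=1-2\gamma_A,\qquad\beta_B=1-2\gamma_B,\qquad\beta=\beta_A\beta_B<\alpha .
\]
Choose an integer $k_0$ with $(\alpha/\beta)^{k_0}\ge100$, and let $b=\beta^{k_0}\le1/100$ and $t=\lceil b^{-2}\rceil$. Choose $\chi\in(\beta_B,1)$ with $\chi\beta_A<\alpha$, and let $3\zeta=h(\gamma_B)-h(\frac{1-\chi}2)>0$.

For an integer security parameter $\lambda$, let $k=\lceil\log(1000\lambda^2)\rceil$, and let $L$ be the least power of two with $L\ge\lambda^2(25b^2)^{-k}$. Then
\begin{equation}\label{eq:L}
L(25b^2)^k\ge\lambda^2,\qquad L(9b^2)^k\le1/500 .
\end{equation}
The remaining lengths, all polynomial in $\lambda$, are
\[
N=2\lambda^2+1,\quad D=32L^5N,\quad M_0=\lambda D,\quad M=\lceil M_0/b^2\rceil,\quad r=\lceil(1-100b^2)M\rceil .
\]

The first subroutine selects an element of a finite set $\mathcal W$, which we identify with a cyclic group.

\begin{protocol}[Coin flipping]\label{pt:coin}\leavevmode
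\begin{enumerate}
\item The parties call the UsNC and obtain $\bX,\bY$.
\item Bob sends a random $t_1$-wise independent hash function $f$ with $r_1$ output bits, where $t_1=\lceil2/\zeta\rceil$ and $r_1=\lceil(h(\frac{1-\chi}2)+\zeta)n\rceil$.
\item Alice sends $f(\bX)$ and a random $2$-universal $g:\{0,1\}^n\to\mathcal W$. Bob replies with a uniform $\omega'\in\mathcal W$.
\item Alice reveals $\bX$. Bob checks the hash value and $\ip\bX\bY\ge\alpha$. The output is $g(\bX)+\omega'$.
\end{enumerate}
\end{protocol}

The second subroutine produces OT when both parties follow it.

\begin{protocol}[Distillation]\label{pt:lin}
Alice has $\bS$ and Bob has $\bU$, both of length $M_0$. The public randomness $\omega_2$ consists of $D$ test positions, $D$ \emph{leaves}, each a list of four tuples in $[M_0]^k$, and an invertible $G\in\mathbb F_2^{N\times N}$. All are uniform and independent.
\begin{enumerate}
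\item The parties announce their bits at the test positions. They reject if the correlation there is below $50b^2$.
\item Each leaf $J$ gives an \emph{item}: Alice holds $x=\bS_J$ and Bob holds $y=\bU_J$. Its \emph{pattern} is $\be=x\oplus y\in\mathbb F_2^4$. They announce the parities of $x$ and $y$, and keep the item if $\be$ has odd weight.
\item They repeat the following $\log L$ times. Pair up the items in order, dropping an unpaired one. For each pair, announce $x\oplus x'$ and $y\oplus y'$. If these agree, keep the first item of the pair; otherwise keep neither.
\item They reject if fewer than $N$ items remain, and otherwise keep the first $N$. For the $i$th item, Alice announces $x^i_1\oplus x^i_2$ and Bob announces $y^i_1\oplus y^i_3$. Alice computes $a_i=e^i_1\oplus e^i_3$, and Bob computes $c_i=e^i_1\oplus e^i_2$.
\item Let $\ba^*=G\ba$ and $\bc^*=(G^{-1})^{\mathsf T}\bc$. Alice announces $a^*_i$ for $i\le\lambda^2$, and Bob announces $c^*_i$ for $\lambda^2<i<N$. They output
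\begin{align*}
K_0&=\bigoplus_{i\le N}x^i_1\oplus\bigoplus_{\lambda^2<i<N}a_i^*c_i^*,& K_1&=K_0\oplus a_N^*,\\
K&=\bigoplus_{i\le N}y^i_1\oplus\bigoplus_{i\le\lambda^2}a_i^*c_i^*,& C&=c_N^* .
\end{align*}
\end{enumerate}
\end{protocol}

Each message of Protocol~\ref{pt:lin} is an affine function of the sender's input, with coefficients fixed by $\omega_2$ and the earlier messages. Alice's messages therefore amount to a claim $\Lambda_A\bS=\bv_A$, where the matrix $\Lambda_A$ and the vector $\bv_A$ are public. Bob's amount to a claim $\Lambda_B\bU=\bv_B$. The full protocol verifies both claims.

\begin{protocol}[OT from UsNC]\label{pt:ot}\leavevmode
\begin{enumerate}
\item The parties call the UsNC. Alice flips each bit of $\bX$ with probability $\gamma_A$, and Bob flips each bit of $\bY$ with probability $\gamma_B$. Call the results $\tilde\bX,\tilde\bY$.
\item They select $\omega_1$ by Protocol~\ref{pt:coin}. It specifies a list $J^0$ of $M_0$ tuples in $[n]^{k_0}$. For each of $8\lambda$ commitments, $4\lambda$ per party, it also specifies a list $J$ of $M$ such tuples and a function $f:\{0,1\}^M\to\{0,1\}^{r+M_0}$ from a $t$-wise independent family. The sampled strings $\tilde\bX_J,\tilde\bY_J$ are called \emph{blocks}. The main blocks are $\bS=\tilde\bX_{J^0}$ and $\bU=\tilde\bY_{J^0}$.
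\item For each $i\le2\lambda$, Alice picks random shares with $\bR_{i,0}\oplus\bR_{i,1}=\bS$. She commits to each share $\bR$ by sending $f(\tilde\bX_J)\oplus(0^r,\bR)$, using the pair $(J,f)$ of that commitment. Bob commits to shares of $\bU$ in the same way.
\item They select $\omega_2$ by Protocol~\ref{pt:coin} and run Protocol~\ref{pt:lin}.
\item Alice announces all $\bv_{i,j}=\Lambda_A\bR_{i,j}$. Bob checks $\bv_{i,0}\oplus\bv_{i,1}=\bv_A$ and sends uniform challenge bits $j_1,\dots,j_{2\lambda}$. Alice opens each $\bR_{i,j_i}$ by revealing it together with its block. Bob checks the commitment, the value $\bv_{i,j_i}$, and that the revealed block has correlation at least $50b^2$ with $\tilde\bY_J$.
\item Step 5 is repeated with the roles exchanged. A party whose checks all pass takes its output from Protocol~\ref{pt:lin}.
\end{enumerate}
\end{protocol}

\begin{theorem}[Main result]\label{thm:main}
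For all $p,\gamma_A,\gamma_B\in(0,\frac12)$ satisfying~\eqref{eq:thr}, there are $\nu,\kappa>0$ with the following property. Consider an $(n,\theta)$-UsNC with $l_A\ge nh(\gamma_A)$, $l_B\ge nh(\gamma_B)$ and $q\le\nu n$. If $n,\lambda\ge\kappa$ and
\begin{equation}\label{eq:lambda}
\lambda^\kappa\log n\le\min\{n,\log(1/\varepsilon)\},
\end{equation}
then Protocol~\ref{pt:ot}, which makes three calls, satisfies $\delta_c,\delta_A,\delta_B\le2^{-\lambda}$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}
We write $\tau$ for any quantity of the form $\varepsilon+2^{-\Omega(n)}$. The two sets $\mathcal W$ used in Protocol~\ref{pt:ot} have $\log|\mathcal W|\le\lambda^{O(1)}\log n$. We choose $\kappa$ last, and so large that~\eqref{eq:lambda} implies
\begin{equation}\label{eq:tau}
\tau\le2^{-20\lambda M},\qquad\tau\le|\mathcal W|^{-3}.
\end{equation}

\subsubsection{Tools}
The following property is our substitute for independence.

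\begin{definition}
A string $\bX$ is \emph{$(\beta',\eta,\tau')$-centred} given $B$ if $B$ contains a classical vector $\bm$, the \emph{centre}, with entries in $[-1,1]$ and $\|\bm\|\le\beta'$, such that
\[
\Pr\big[|\ip{\bw}{\bX-\bm}|>\eta\big]\le\tau'
\]
for every measurement of $B$ whose outcome $\bw$ satisfies $\|\bw\|\le1$.
\end{definition}

The property is preserved by operations on $B$ that retain $\bm$. If $B$ is supplemented with $s$ arbitrary classical bits, then $\tau'$ grows by a factor of at most $2^s$, because those bits could be guessed.

\begin{lemma}\label{lem:centre}
For $\gamma\in(0,\frac12)$ and $\eta>0$ there are $\nu,c>0$ such that the following holds for large $n$. Suppose $H^\varepsilon_{\min}(\bX|V)\ge nh(\gamma)$ and $Q$ has at most $\nu n$ qubits. Then there is a randomized function $\bm$ of $(\bX,V)$ such that $\bX$ is $(1-2\gamma+\eta,\eta,\varepsilon+2^{-cn})$-centred given $VQ\bm$.
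\end{lemma}
The proof is in Appendix~\ref{app:centre}. The centre confines a cheater's possible openings to a short list.

\begin{lemma}\label{lem:list}
Let $\bY\in\{0,1\}^n$ be $(\beta',\eta,\tau')$-centred given $B$. Let $\chi'\le1$ and $0<\chi'\beta'\le\alpha'-\eta$, and put $\cL=\{\bx:\ip\bx\bm\ge\alpha'-\eta\}$.
\begin{enumerate}
\item[(a)] A string $\bx$ computed from $B$ satisfies both $\bx\notin\cL$ and $\ip\bx\bY\ge\alpha'$ with probability at most $\tau'$.
\item[(b)] A fresh $t'$-wise independent hash function with $r'$ output bits is constant on some $t'$ elements of $\cL$ with probability at most $2^{r'}\big(2^{nh((1-\chi')/2)-r'}\big)^{t'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The event in (a) implies $\ip{\bx}{\bY-\bm}>\eta$. For (b), bound $|\cL|$ by Lemma~\ref{lem:cap} and take a union bound over $t'$-subsets.
\end{proof}

\begin{lemma}\label{lem:coin}
There is a constant $c_0$ such that, in Protocol~\ref{pt:coin}, an honest party outputs any given $\omega$ with probability at most $c_0/|\mathcal W|$. This holds for every strategy and every initial state of the other party.
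\end{lemma}
\begin{proof}
Let Alice be dishonest. Apply Lemma~\ref{lem:centre} to $\bY$, with $\eta$ so small that $\chi(\beta_A+\eta)\le\alpha-\eta$. By Lemma~\ref{lem:list}, except with probability $\tau+2^{-n}$, an accepted opening belongs to a list of fewer than $t_1$ strings that is fixed before $\omega'$ is chosen. The output is therefore $\omega$ with probability at most $t_1/|\mathcal W|+\tau+2^{-n}$.

Let Bob be dishonest, and take $\nu\le\zeta$. After he receives $f(\bX)$, the probability that he guesses $\bX$ and the smoothing event occurs is at most $2^{q+r_1-l_B}\le2^{1-\zeta n}$. This also bounds $\pi(\bX=\bX')$ for the state restricted to that event. By Lemma~\ref{lem:rep}(c), the output is $\omega$ with probability at most $1/|\mathcal W|+\varepsilon+(|\mathcal W|2^{-\zeta n})^{1/2}$. In both cases~\eqref{eq:tau} completes the proof.
\end{proof}

The next two lemmas are proved in Appendices~\ref{app:sample} and~\ref{app:lin}. Neither restricts the size of $B$.

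\begin{lemma}\label{lem:sample}
There is a constant $\eta>0$ such that the following holds. Let $\bX$ be $(\beta+\eta,\eta,2^{-2M'})$-centred given $B$, and let $J$ be an independent uniform list of $M'$ tuples in $[n]^{k_0}$. Then, given $BJ$,
\begin{enumerate}
\item[(a)] $\pi(\bX_J=\bX'_J)\le4\cdot2^{-(1-3b^2)M'}$;
\item[(b)] $\bX_J$ is $(2b,b^2,2^{-\Omega(M')})$-centred, with a centre that depends only on $\bm$ and $J$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:lin}
Let both parties follow Protocol~\ref{pt:lin}, with $\omega_2$ uniform and independent of everything else.
\begin{enumerate}
\item[(a)] If $80b^2\le\ip\bS\bU\le\frac12$, they reject with probability $2^{-\Omega(\lambda^2)}$.
\item[(b)] For all inputs, the probability that they accept and $K\ne K_C$ is $2^{-\Omega(\lambda^2)}$.
\item[(c)] Let $\bS$ be $(2b,b^2,2^{-\Omega(M_0)})$-centred given a register $B$ that contains $\bU$ as a classical part. Let $\rho^a$ be the subnormalized state of $B$, $\omega_2$ and the transcript on the event that they accept and $K_0\oplus K_1=a$. Then $\|\rho^0-\rho^1\|_1=2^{-\Omega(\lambda^2)}$. The same holds for $C$ with the roles exchanged.
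\end{enumerate}
\end{lemma}

\subsubsection{Proof of completeness}
Each coin flip gives a fresh uniform value and fails with probability at most $\varepsilon$. The noise in Step 1 multiplies the expected correlation by $\beta$. We have $(\alpha\beta)^{k_0}\ge100b^2$ and $\beta^{k_0}=b$, so Hoeffding's inequality gives $\ip{\tilde\bX}{\tilde\bY}^{k_0}\in[90b^2,2b]$ except with probability $\tau$. Each pair of corresponding blocks then has correlation in $[80b^2,\frac12]$, except with probability $2^{-\Omega(M_0)}$. All openings are accepted, and Lemma~\ref{lem:lin}(a),(b) give $\delta_c=2^{-\Omega(\lambda^2)}$.

\subsubsection{Proof of security}
Let Bob be dishonest. The argument does not use the order of Steps 5 and 6, so it applies equally to dishonest Alice.

\textbf{Step 1:} Make the coins ideal.

In a coin flip, Alice uses only fresh data. The branch in which she outputs $\omega$ is therefore a completely positive map $\cE_\omega$ on Bob's register. Lemma~\ref{lem:coin} holds for every input state, so $\cE'_\omega=|\mathcal W|\cE_\omega/c_0$ does not increase the trace. (A similar observation underlies quantum rewinding~\cite{Wat09}.)

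Consider an execution in which $\omega$ is drawn uniformly, and Bob then applies $\cE'_\omega$ and makes Alice reject with the remaining probability. After doing this for both coin flips, the final state on the event that Alice accepts is exactly $c_0^{-2}$ times the real one. It thus suffices to prove $\delta_A=O(2^{-2\lambda})$ for ideal coins, against a Bob who is unrestricted after the first call.

\textbf{Step 2:} Establish the properties of Alice's blocks.

Let $\eta$ be as in Lemma~\ref{lem:sample}. Apply Lemma~\ref{lem:centre} to the first call with $\eta/2$, and let $B=VQ\bm$. Alice's added noise is independent of $(\bX,B)$. By Hoeffding's inequality, $|\ip{\bw}{\tilde\bX-\beta_A\bX}|\le\eta/2$ except with probability $2^{-\Omega(n)}$. Hence $\tilde\bX$ is $(\beta+\eta,\eta,\tau)$-centred given $B$, with centre $\beta_A\bm$.

Fix one block of $\tilde\bX$. The other blocks have at most $9\lambda M$ bits in total, and their index lists are independent randomness. By~\eqref{eq:tau}, Lemma~\ref{lem:sample} still applies after they are added to $B$. Consequently, given $B$, $\omega_1$ and all the other blocks:
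\begin{enumerate}
\item[(i)] each block is $(2b,b^2,2^{-\Omega(M_0)})$-centred, with a centre determined by $\bm$ and $\omega_1$;
\item[(ii)] for each commitment, $f(\tilde\bX_J)$ is $2^{-\Omega(M)}$-close to uniform.
\end{enumerate}
For (ii) we used Lemma~\ref{lem:rep}(c) and $r+M_0\le(1-99b^2)M+1$.

\textbf{Step 3:} Define Bob's effective input.

For each of Bob's commitments, apply Lemma~\ref{lem:list} to Alice's corresponding block, with $\alpha'=50b^2$ and $\chi'=20b$. Here $h(\frac{1-\chi'}2)\le1-200b^2$. So, except with probability $2^{-M}$, fewer than $t$ elements of $\cL$ match the first $r$ bits of his commitment. Each of them determines one share. Call these shares \emph{listed}, keeping only the first $t$ in the exceptional case.

Before Bob opens a commitment, Alice's messages are computed from her other blocks and fresh randomness. By (i) and Lemma~\ref{lem:list}(a), she accepts an unlisted share with probability $2^{-\Omega(M_0)}$.

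A \emph{candidate} is the XOR of a listed share of commitment $(i,0)$ and a listed share of commitment $(i,1)$, for some $i$. There are at most $2\lambda t^2$ candidates. They are determined by $\bm$ and the transcript before $\omega_2$ is drawn.

Suppose that no candidate $\bu$ satisfies $\Lambda_B\bu=\bv_B$. Then for every $i$, one of the two values that Bob announces in Step 6 is matched by no listed share. The challenge avoids all these values with probability at most $2^{-2\lambda}$. So Alice accepts in this case with probability $O(2^{-2\lambda})$, and we set $C=K=0$.

Otherwise, let $\bU^*$ be the first candidate that satisfies the claim. By induction over the messages, the transcript of Protocol~\ref{pt:lin} equals that of the honest run on $(\bS,\bU^*)$. Define $(C,K)$ to be Bob's output in that run. Lemma~\ref{lem:lin}(b) and a union bound over the candidates give
\begin{equation}\label{eq:corr}
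\Pr[\text{Alice accepts and }K\ne K_C]=O(2^{-2\lambda}).
\end{equation}

\textbf{Step 4:} Show that $K_0\oplus K_1$ is hidden.

Fix a value $(j_i)_i$ of Bob's challenge and the position of $\bU^*$ among the candidates. Consider only the branch in which these values occur and Alice accepts. In this branch, the blocks of her unopened commitments enter only through their hash values. By (ii), we can replace these commitments by uniform strings, one at a time, at a total cost of $2^{-\Omega(M)}$.

After the replacement, let $B'$ be Bob's register at the end of Step 3 of Protocol~\ref{pt:ot}, together with $\bm$, the transcript, all of Alice's blocks except $\bS$, and her shares $\bR_{i,j_i}$. These shares are uniform and independent of $\bS$. Thus $B'$ can be generated from $B$, $\omega_1$ and the blocks other than $\bS$. By (i), $\bS$ is centred given $B'$. The chosen candidate is a classical part of $B'$.

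The rest of the branch can be generated from $B'$, $\omega_2$ and the transcript of the honest run on $\bS$ and this candidate. One feeds Bob the messages from that transcript, and stops if he deviates from it. Alice's values $\bv_{i,j}$ follow from $\bR_{i,j_i}$ and $\bv_A$. Her openings and checks use only $B'$. This procedure is completely positive, does not increase the trace, and does not depend on $K_0\oplus K_1$.

By Lemma~\ref{lem:lin}(c), the parts of the branch with $K_0\oplus K_1=0$ and $K_0\oplus K_1=1$ differ by $2^{-\Omega(\lambda^2)}$ in trace norm. There are at most $2^{2\lambda}\cdot2\lambda t^2$ branches. Adding the case in which $\bU^*$ does not exist, we obtain $\|\rho^0_{CKB}-\rho^1_{CKB}\|_1=O(2^{-2\lambda})$ for the final states. The distance to the ideal state is at most half this quantity plus~\eqref{eq:corr}. By Step 1, the real protocol has $\delta_A=O(2^{-2\lambda})\le2^{-\lambda}$. \hfill$\square$

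\subsection{Asymptotic threshold}
Our converses use the simulation method of~\cite{DKS99} and the following standard fact.

\begin{lemma}\label{lem:nogo}
Suppose the honest outputs are independent given a classical variable $T$. Suppose also that each party has a dishonest strategy that produces $T$ with the same joint law with the other party's output. Then $\delta_c+\delta_A+\delta_B\ge\frac14$.
\end{lemma}
\begin{proof}
Replace the output of a rejecting party by uniform bits. Let $\xi_A(T)$ and $\xi_B(T)$ be the distances of $K_0\oplus K_1$ and of $C$ from uniform, given $T$. Then $\E\xi_A\le\delta_A$ and $\E\xi_B\le\delta_B$.

The condition $K=K_C$ reads $K_0\oplus K=(K_0\oplus K_1)C$. This is the CHSH game with inputs $K_0\oplus K_1$ and $C$, and every deterministic local strategy fails on at least one input pair. Given $T$, the failure probability is therefore at least $(\frac12-\xi_A)(\frac12-\xi_B)\ge\frac14-\xi_A-\xi_B$.
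\end{proof}

\begin{theorem}\label{thm:asym}
Consider the UsNC of~\cite{WHT25} with classical adversaries, whose honest channel is binary symmetric with error rate $p$. Let $p,\gamma_A,\gamma_B\in(0,\frac12)$. Suppose that $l_A/n\to h(\gamma_A)$, $l_B/n\to h(\gamma_B)$, and the smoothing parameters tend to zero. If~\eqref{eq:thr} holds, three calls give OT with vanishing errors. If the reverse strict inequality holds, no protocol with polynomially many calls does.
\end{theorem}
\begin{proof}
Assume~\eqref{eq:thr}. Modify the cheater's channel outside the smoothing event: let Alice's channel output a uniform string there, and let Bob's output a fixed symbol. This changes the execution by $o(1)$, removes the smoothing, and costs at most one bit of min-entropy. Now use uniform inputs, slightly increase $p$, and slightly decrease $\gamma_A,\gamma_B$. Definition~\ref{def:usnc} then holds with $\varepsilon=2^{-\Omega(n)}$, and Theorem~\ref{thm:main} applies.

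Under the reverse inequality, the honest channel is a cascade of binary symmetric channels with error rates $\gamma_B'>\gamma_B$ and then $\gamma_A'>\gamma_A$. Dishonest Bob can receive the intermediate string and apply the second channel himself. Dishonest Alice can apply the first channel herself and transmit the result through the second. Conditioning the noise on being typical changes each call by $2^{-\Omega(n)}$ and makes both strategies satisfy the entropy bounds. Let $T$ consist of the intermediate strings and the transcript. The argument of Lemma~\ref{lem:nogo} gives $\delta_c+\delta_A+\delta_B\ge\frac14-o(1)$.
\end{proof}

\section{Application in Noisy-Quantum-Storage Model}
The honest parties are now connected by a memoryless quantum channel $\cN$. A dishonest party can bypass it. Bob then receives Alice's signals undisturbed, and Alice can feed any joint state into Bob's detectors. All operations are allowed, but at the end of each prescribed waiting time the cheater holds only classical data and $q$ qubits. This includes every noisy storage device with output dimension at most $2^q$.

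\subsection{Protocol}
A \emph{witness} for $\cN$ consists of an input state $\psi_{RA}$, Hermitian operators $E_1,\dots,E_d$ on $R$, and Hermitian operators $F_1,\dots,F_d$ on the channel output, such that
\begin{gather}
\sum_j(\tr\sigma E_j)^2\le1,\qquad\sum_j(\tr\sigma'F_j)^2\le1\qquad\text{for all states }\sigma,\sigma',\label{eq:w1}\\
\Gamma:=\sum_j\tr\big[(E_j\otimes F_j)(\mathrm{id}\otimes\cN)(\psi)\big]>1.\notag
\end{gather}
Fix a measurement strength $0<\mu\le1/d$ with $2\mu^2<\Gamma-1$.

\begin{protocol}[A UsNC from limited storage]\label{pt:nqs}\leavevmode
\begin{enumerate}
\item In each of $n$ rounds, Alice prepares $\psi_{RA}$ and sends $A$ through $\cN$. She chooses $d$ uniform signs. With probability $d\mu$, she picks $j\in[d]$ uniformly and overwrites the $j$th sign with the outcome of the measurement $\{(I\pm E_j)/2\}$ on $R$.
\item Bob independently does the same with each received system and the operators $F_j$.
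\item They wait, and output their $dn$ signs as $\bX$ and $\bY$.
\end{enumerate}
\end{protocol}

Alice can sample her outcome first and then prepare the conditional state of $A$, so she needs no entanglement. Neither party ever announces a basis.

\begin{theorem}\label{thm:nqs}
If $\cN$ has a witness, then there are $p,\gamma\in(0,\frac12)$ with $1-2p>(1-2\gamma)^2$ such that Protocol~\ref{pt:nqs} realizes a $(dn,\theta)$-UsNC with
\[
\theta=\big(p,\;2^{-\Omega(n)},\;dn\,h(\gamma),\;dn\,h(\gamma),\;q\big).
\]
\end{theorem}

\subsection{Tolerable noise}
We say that $\cN$ \emph{yields OT} if there are $\nu,c>0$ such that, for large $n$, a prepare-and-measure protocol with $3n$ channel uses has $\delta_c,\delta_A,\delta_B\le2^{-n^c}$ whenever $q\le\nu n$. We call $\cN$ \emph{useless} if every protocol has $\delta_c+\delta_A+\delta_B\ge\frac14$, even against cheaters with no more storage than the honest parties.

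\begin{theorem}\label{thm:eb}
Every channel with a witness yields OT, and every entanglement-breaking channel is useless. In particular:
\begin{enumerate}
\item[(a)] A qubit channel yields OT if and only if it is not entanglement breaking. The same holds for depolarizing channels in every dimension.
\item[(b)] With BB84 states and measurements, every qubit channel of average error rate $e<1/4$ yields OT. With six-state signals this holds for $e<1/3$. For protocols restricted to these states and measurements, the depolarizing channel is useless for all $e$ from the respective threshold up to $1/2$.
\item[(c)] Some channels of zero two-way quantum capacity yield OT.
\end{enumerate}
\end{theorem}
\begin{proof}
The first claim follows from Theorems~\ref{thm:main} and~\ref{thm:nqs}, with $\lambda$ a small power of $n$.

An entanglement-breaking channel measures its input and prepares a state depending on the outcome~\cite{HSR03}. Either party can bypass the channel, perform this procedure locally, record the outcome, and otherwise behave honestly. The honest execution thereby becomes one with only local operations and classical communication. Its outputs are independent given the recorded outcomes and the transcript, so Lemma~\ref{lem:nogo} applies.

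For (a) and (c), note that any Hilbert--Schmidt orthonormal Hermitian family satisfies~\eqref{eq:w1}, since $\tr\sigma^2\le1$.

(a) In dimension $d_0$, let $\{F_j\}$ be an orthonormal Hermitian basis and $E_j=F_j^{\mathsf T}$. Then $\sum_jE_j\otimes F_j=d_0|\Phi\rangle\langle\Phi|$, with $\Phi$ maximally entangled. So a witness exists whenever some $(\mathrm{id}\otimes\cN)(\psi)$ has overlap greater than $1/d_0$ with $\Phi$. For a depolarizing channel and $\psi=\Phi$, this is exactly the condition that the Choi state is entangled~\cite{HH99}.

A qubit channel that is not entanglement breaking has an entangled Choi state $\sigma$. Every entangled two-qubit state violates the reduction criterion~\cite{HH99}, that is, $\langle\phi|\sigma|\phi\rangle>\langle\phi|\sigma_R\otimes I|\phi\rangle$ for some $\phi$. Write $|\phi\rangle=(\Theta^\dagger\otimes I)|\Phi\rangle$. The right side equals $\frac12\tr(\Theta\sigma_R\Theta^\dagger)$, so the input $|\psi\rangle\propto(\Theta\otimes I)|\Phi\rangle$ gives overlap greater than $\frac12$.

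(b) Take $\psi=\Phi$, let $F_j$ be the $d\in\{2,3\}$ Pauli operators in use, and let $E_j=F_j^{\mathsf T}$. Condition~\eqref{eq:w1} holds because Bloch vectors have length at most one. Here $\Gamma=d(1-2e)$, which exceeds one exactly when $e<(d-1)/(2d)$.

Conversely, measuring in a random one of the $d$ bases and resending is entanglement breaking, and it shrinks these $d$ Bloch components by $1/d$. Followed by suitable depolarization, it reproduces the statistics of the depolarizing channel for every $e\in[(d-1)/(2d),\frac12]$.

(c) There are states with positive partial transpose whose operator Schmidt coefficients sum to more than one~\cite{CW03}. Write such a state as $(\mathrm{id}\otimes\cN)(\psi)$, where $\psi$ is a minimal purification of its marginal on $R$. Its Hermitian operator Schmidt decomposition is a witness. The Choi state of $\cN$ has positive partial transpose, so $\cN$ has zero two-way quantum capacity~\cite{HHH00}.
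\end{proof}

\begin{remark}
Any constant probability of signal loss below one can be tolerated as well, provided detection is independent of the basis. The parties send proportionally more signals, Bob reports his detections before the wait, and they keep the first $n$ detected rounds. If there are too few, they output uniform strings. The reports become part of $V$, and the proof below is unchanged.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:nqs}}
By the choice of $\mu$, we can pick $p,\gamma$ with
\begin{equation}\label{eq:pick}
\frac{\mu^2+2\mu^4}{d}<(1-2\gamma)^2<1-2p<\frac{\mu^2\Gamma}{d}.
\end{equation}
In each round Alice performs the measurement $\{2^{-d}(I+\mu\sum_jx_jE_j)\}_{x\in\{\pm1\}^d}$, and Bob performs its analogue.

\subsubsection{Honest case}
The rounds are independent, and $\E\ip\bX\bY=\mu^2\Gamma/d$. Hoeffding's inequality and~\eqref{eq:pick} give (C1).

\subsubsection{Dishonest cases}
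Let Bob be dishonest. Alice's measurements commute with his actions, so we may postpone them until after the wait. Given $V=v$ and her earlier outcomes, the next system $R$ is in some state $\sigma$. Its outcome has law $2^{-d}(1+\xi(x))$, where $\xi(x)=\mu\sum_jx_j\tr(\sigma E_j)$.

For uniform $x$, the variable $\xi$ is symmetric and bounded by one. By~\eqref{eq:w1}, $\E\xi^2\le\mu^2$ and $\E\xi^4\le3\mu^4$. Hence
\[
\E[(1+\xi)\ln(1+\xi)]=\sum_{j\ge1}\frac{\E\xi^{2j}}{2j(2j-1)}\le\frac{\E\xi^2}2+\frac{\E\xi^4}4\le\frac{\mu^2}2+\mu^4 .
\]
So each round, given any history, has Shannon entropy at least $H_0=d-(\mu^2+2\mu^4)/(2\ln2)$. By~\eqref{eq:series} and~\eqref{eq:pick}, $H_0>d\,h(\gamma)$.

We now use~\cite[Theorem 3.1]{DFRSS07}. It states that if each of $n$ variables over an alphabet $\mathcal Z$ has entropy at least $H_0$ given every value of its predecessors, then for $0<\delta<\frac12$ their joint smooth min-entropy is at least $(H_0-2\delta)n$, with smoothing $\exp(-\delta^2n/(32\log^2(|\mathcal Z|/\delta)))$. Applying this for every $v$, with a small constant $\delta$, gives (C3).

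If Alice is dishonest, the systems entering Bob's detectors are in some joint state given $V=v$. The same argument with the $F_j$ gives (C2). \hfill$\square$

\section{Conclusion}
Unstructured noise gives oblivious transfer up to the point where it can be simulated by noiseless communication. Through weak measurements, this fixes the noise threshold for qubit channels when both parties have limited quantum storage. The only obstruction is that the channel breaks entanglement.

These are feasibility results. Near the threshold, the tolerated storage rate $\nu$ is small and the polynomial overheads are large. Three questions remain open. The first is the optimal trade-off between noise and storage. The second is the threshold when one party has unlimited quantum side information, as Bob does in~\cite{WHT25}. The third is whether, beyond qubits, every channel that is not entanglement breaking yields OT.

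\appendices
\section{Proof of Lemma~\ref{lem:centre}}\label{app:centre}
Put $\beta'=1-2\gamma$. We may assume $\beta'+\eta<1$. We prove the lemma with the norm bound $\beta'+2\eta$, which suffices after halving $\eta$.

\textbf{Step 1:} Bound the mass of every cap.

Let $\delta=h(\gamma)-h(\frac{1-\beta'-\eta}2)>0$ and $P_v(\bx)=\Pr[\bX=\bx,\cG\,|\,V=v]$. By Markov's inequality, $\max_\bx P_v(\bx)\le2^{-nh(\gamma)+\delta n/2}$ outside a set of $v$ of probability $2^{-\delta n/2}$. For the remaining $v$ and every unit vector $\bw$, Lemma~\ref{lem:cap} gives
\begin{equation}\label{eq:capmass}
P_v\big(\ip\bw\bx\ge\beta'+\eta\big)\le2^{-\delta n/2}.
\end{equation}

\textbf{Step 2:} Partition the strings into cells.

We use the perceptron argument~\cite{Nov62}. Let $\delta'=\delta/(4+4\eta^{-2})$. As long as the unassigned strings have $P_v$-mass at least $2^{-\delta'n}$, let $A$ be the set of these strings, put $\bm=0$, and iterate the following rule. If some $\bw$ with $\|\bw\|\le1$ satisfies
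\[
P_v(A')>2^{-\delta'n}P_v(A),\qquad\text{where }A'=\{\bx\in A:\ip\bw{\bx-\bm}>\eta\},
\]
then replace $A$ by $A'$, and replace $\bm$ by $\bm+\eta\bw$ with its entries clipped to $[-1,1]$.

Each update lowers $\|\bx-\bm\|^2$ by at least $\eta^2$ for every $\bx\in A'$. This quantity starts at one, so there are at most $\eta^{-2}$ updates. Declare the final $A$ a cell with centre $\bm$. It satisfies $P_v(A)\ge2^{-\delta n/4}$ and
\begin{equation}\label{eq:cell}
P_v\big(|\ip\bw{\bx-\bm}|>\eta\,\big|\,A\big)\le2^{1-\delta'n}\qquad\text{whenever }\|\bw\|\le1.
\end{equation}
If $\bm\ne0$, take $\bw=\bm/\|\bm\|$. By~\eqref{eq:cell}, a set of mass at least $\frac122^{-\delta n/4}$ has $\ip\bw\bx\ge\|\bm\|-\eta$. For large $n$, inequality~\eqref{eq:capmass} then forces $\|\bm\|\le\beta'+2\eta$.

\textbf{Step 3:} Include the quantum memory.

Let $\bm$ be the centre of the cell containing $\bX$. Put $\bm=0$ if $\cG$ fails, $v$ is exceptional, or $\bX$ is unassigned. These cases have total probability at most $\varepsilon+2^{-\delta n/2}+2^{-\delta'n}$.

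Fix $v$ and a cell, and let $\{M_\bw\}$ be a measurement on $Q$. Given any $\bx$, outcome $\bw$ has probability at most $\tr M_\bw$, and $\sum_\bw\tr M_\bw\le2^{\nu n}$. By~\eqref{eq:cell}, the deviation exceeds $\eta$ with probability at most $2^{\nu n+1-\delta'n}$. Take $\nu=\delta'/2$ and $c=\delta'/3$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:sample}}\label{app:sample}
Choose $\eta$ so that $((\beta+\eta)^2+2\eta)^{k_0}\le2b^2$ and $3k_0\eta\le b^4/4$. Let $\bX'$ be the replica of $\bX$ given $B$. Since $J$ is independent, $\bX'_J$ is the replica of $\bX_J$ given $BJ$. Both $\bX'$ and $\bm$ are measurement outcomes in the unit ball, and $\pi$ is symmetric given $\bm$. So, except with probability $3\cdot2^{-2M'}$,
\begin{equation}\label{eq:good}
|\ip{\bX'}{\bX-\bm}|\le\eta,\qquad|\ip\bm{\bX-\bm}|\le\eta,\qquad|\ip\bm{\bX'-\bm}|\le\eta .
\end{equation}

\textbf{Step 1:} Prove (a).

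Under~\eqref{eq:good} we have $|\ip\bX{\bX'}|\le\|\bm\|^2+2\eta$. Given such a pair, the entries of $\bX_J$ and $\bX_J'$ agree independently, each with probability $\frac12(1+\ip\bX{\bX'}^{k_0})\le\frac12(1+2b^2)$. Now use $\log(1+2b^2)\le3b^2$.

\textbf{Step 2:} Prove (b).

The mean of $\|\bm_J\|^2$ is $\|\bm\|^{2k_0}\le2b^2$. Thus $\|\bm_J\|\le2b$ except with probability $2^{-\Omega(M')}$. We take $\bm_J$ as the centre in this case, and $0$ otherwise.

Put $\bZ=\bX_J-\bm_J$ and $\bZ'=\bX'_J-\bm_J$. Given $\bX,\bX',\bm$, the quantity $\ip\bZ{\bZ'}$ is an average of $M'$ independent terms in $[-4,4]$, with mean
\[
\big(\ip\bX{\bX'}^{k_0}-\ip\bm{\bX'}^{k_0}\big)-\big(\ip\bX\bm^{k_0}-\ip\bm\bm^{k_0}\big).
\]
Under~\eqref{eq:good}, this mean has absolute value at most $2k_0\eta$. By Hoeffding's inequality, $|\ip\bZ{\bZ'}|\le b^4/4$ except with a probability $\xi=2^{-\Omega(M')}$.

Let $\bw$ be a measurement outcome in the unit ball, and let $s$ be even. For each value of $(J,\bm)$, apply Lemma~\ref{lem:rep}(b) to $\bw^{\otimes s}$ and $\bZ^{\otimes s}$. Averaging gives
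\[
\E\ip\bw\bZ^s\le\big(\E\ip\bZ{\bZ'}^s\big)^{1/2}\le\big((b^4/4)^s+4^s\xi\big)^{1/2}.
\]
By Markov's inequality, $\Pr[|\ip\bw\bZ|>b^2]\le(4^{-s}+(4/b^4)^s\xi)^{1/2}$. This is $2^{-\Omega(M')}$ when $s$ is a sufficiently small constant fraction of $M'$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:lin}}\label{app:lin}
\textbf{Step 1:} Describe the post-selection.

For fixed inputs $\bs,\bu$, the $4D$ pattern bits of the leaves are independent. As signs, they have mean $z_\bs=\ip\bs\bu^k$. A pair is kept in Step 3 of Protocol~\ref{pt:lin} exactly when its two patterns agree. Each of the $N$ final items therefore descends from a \emph{group} of $L$ leaves with a common odd pattern.

For an accepting run, let the \emph{record} $Z$ list the errors at the test positions, the leaves in each group, and the patterns of all ungrouped leaves. It takes at most $2^D(N+16)^D$ values. Fix a possible value $z$. Split the random indices into $I_{\rm in}$, the tuples of the grouped leaves, and $I_{\rm out}$, the rest.

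Grouped leaves are compared only within their own group. Replacing the common pattern of a group by another odd pattern thus changes no decision. It follows that
\begin{equation}\label{eq:fact}
\mathbf 1[Z=z]=\mathbf 1_{\rm out}(\bs,I_{\rm out})\,\mathbf 1_{\rm in}(\bs,I_{\rm in}),
\end{equation}
where $\mathbf 1_{\rm in}$ indicates that every group has a common odd pattern. Its mean is $P(\bs)^N$, where $P(\bs)$ is the probability that $L$ independent leaves have a common odd pattern.

\textbf{Step 2:} Prove (a) and (b).

In (a), the test fails with probability $2^{-\Omega(D)}$, and each leaf is odd with probability $(1-z_\bs^4)/2\ge\frac14$. At every stage, the surviving patterns are independent and identically distributed on eight values. Each pair therefore agrees with probability at least $\frac18$. By the Chernoff bound, each of the $1+\log L$ stages keeps at least a fraction $\frac1{32}$ of its items, except with probability $2^{-\Omega(N)}$. This leaves at least $D/(32L^5)=N$ items.

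For (b), if $\ip\bs\bu<25b^2$ then the test passes with probability $2^{-\Omega(D)}$. Otherwise, by~\eqref{eq:fact} and~\eqref{eq:L}, each final pattern has weight three with conditional probability at most
\[
\Big(\frac{1-z_\bs}{1+z_\bs}\Big)^{2L}\le e^{-4Lz_\bs}\le e^{-4\lambda^2}.
\]
A pattern of weight one satisfies $e_1=(e_1\oplus e_3)(e_1\oplus e_2)$ in $\mathbb F_2$, that is, $x^i_1\oplus y^i_1=a_ic_i$. Moreover, $\bigoplus_ia_ic_i=\bigoplus_ia^*_ic^*_i$. So if all final patterns have weight one, then $K_0\oplus K=a_N^*c_N^*$, which means $K=K_C$.

\textbf{Step 3:} Reduce (c) to a statement about two replicas.

Condition on the classical values $\bu$ and $\bm$, and let $\tau'$ be the resulting tail parameter. The final bound is concave in $\tau'$, so we can average at the end. Discard the strings $\bs$ with $|\ip\bu{\bs-\bm}|>b^2$ or $|\ip\bm{\bs-\bm}|>b^2$, at a cost of $2\tau'$. The remaining strings satisfy $|\ip\bs\bu|\le3b$, and hence $|z_\bs|\le(3b)^k\le\frac12$ and $P(\bs)\ge4^{-4L}$. Let $\rho_\bs$ be the corresponding subnormalized states of $B$.

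The transcript is determined by $\bu$, $\omega_2$, $Z$ and $O=(\bc,a_1^*,\dots,a^*_{\lambda^2})$. The variable $O$ takes at most $2^{3N/2}$ values. Fix $z$ and $I_{\rm out}$, and define
\[
\tilde\rho_\bs=\mathbf 1_{\rm out}(\bs,I_{\rm out})P(\bs)^N\rho_\bs,\qquad
\phi_o(\bs)=\frac{\mathbf 1_{\rm in}(\bs,I_{\rm in})\,\mathbf 1[O=o]\,(-1)^{a_N^*}}{P(\bs)^N}.
\]
The operators $\tilde\rho_\bs$ do not depend on $I_{\rm in}$ or $G$. Their total trace $w_z$ is at most $\Pr[Z=z|I_{\rm out}]$. Let $\tilde\pi$ be their replica law. By~\eqref{eq:fact}, Lemma~\ref{lem:rep}(a) and Jensen's inequality,
\begin{equation}\label{eq:bias}
\|\rho^0-\rho^1\|_1\le2\tau'+\sum_z\E_{I_{\rm out}}\Big(2^{3N/2}\,w_z\sum_{\bs,\bs'}\tilde\pi(\bs,\bs')\,\Psi(\bs,\bs')\Big)^{1/2},
\end{equation}
where $\Psi(\bs,\bs')=\E_{I_{\rm in},G}\sum_o\phi_o(\bs)\phi_o(\bs')$.

Let $\ba,\bc$ and $\ba',\bc'$ be the vectors computed from $\bs$ and $\bs'$. If $\ba\ne\ba'$, then $G(\ba\oplus\ba')$ is a uniform nonzero vector, and the average over $G$ contributes the negative factor $-1/(2^N-1)$. Dropping these terms gives
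\[
\Psi(\bs,\bs')\le\Big(\frac{P(\bs,\bs')}{P(\bs)P(\bs')}\Big)^N.
\]
Here $P(\bs,\bs')$ is the probability that $L$ random leaves have a common odd pattern under $\bs$ and a common odd pattern under $\bs'$, and that these two patterns give the same pair $(a,c)$. In particular, $\Psi\le4^{4LN}$ for all $\bs,\bs'$.

\textbf{Step 4:} Bound $\Psi$ on most pairs.

Since $\tilde\rho_\bs\le\rho_\bs$ and the replica is a measurement outcome, the pairs with $|\ip{\bs'}{\bs-\bm}|>b^2$ have $\tilde\pi$-mass at most $\tau'$. Every other pair satisfies $|\ip\bs{\bs'}|\le2b^2+\|\bm\|^2\le9b^2$.

For such a pair, consider one random tuple. Its pattern signs $e,e'$ under $\bs,\bs'$ have joint law
\[
\frac{1+ez_\bs}2\cdot\frac{1+e'z_{\bs'}}2+\frac{ee'}4\big(\ip\bs{\bs'}^k-z_\bs z_{\bs'}\big).
\]
The first term is at least $\frac1{16}$, and the second has absolute value at most $\frac12(9b^2)^k$. So the joint law is at most $1+8(9b^2)^k$ times the product law.

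Under the product law, the four values of $(a,c)$ are equally likely given that a group has a common odd pattern. Indeed, they correspond to the four pairs of complementary odd patterns, which permutations of the coordinates exchange transitively. A group contains $4L$ tuples, so~\eqref{eq:L} gives
\[
\frac{P(\bs,\bs')}{P(\bs)P(\bs')}\le\frac14\,e^{32L(9b^2)^k}\le\frac14\,e^{32/500}\le0.76\cdot2^{-3/2}.
\]
Substitute both bounds on $\Psi$ into~\eqref{eq:bias}, and use $\sum_z\E w_z\le1$ and $LN\le D$. We obtain
\[
\|\rho^0-\rho^1\|_1\le2\tau'+0.76^{N/2}+2^{O(D\log\lambda)}\sqrt{\tau'} .
\]
The average of $\tau'$ is $2^{-\Omega(\lambda D)}$, which proves the claim for $K_0\oplus K_1$. The claim for $C$ follows by exchanging the second and third coordinates of the patterns, because $(G^{-1})^{\mathsf T}$ is also uniform and Bob also announces $\lambda^2$ coordinates. \hfill$\square$

\end{document}
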